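\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bE}{\boldsymbol E}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[Strict convexity of the surface tension]
{A short proof of the strict convexity of the surface tension for
non-convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

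\begin{document}

\begin{abstract}
We consider gradient fields on $\Z^d$ whose interaction is a non-convex
perturbation of a quadratic one. We give a short, self-contained proof of
the theorem of Adams, Koteck\'y and M\"uller that the perturbative part of
the surface tension exists and has three bounded derivatives in the tilt.
In particular, the surface tension is strictly convex at low temperature
and small tilt. The proof is a multi-scale analysis with a fixed Gaussian
measure, in which each step only integrates and regroups. The marginal
direction is controlled by comparison with exactly solvable quadratic
perturbations. We show that the partition function has no zeros in a
complex ball of perturbations independent of the volume, and all
smoothness then follows from Cauchy's estimates.
\end{abstract}

\maketitle

\section{Introduction}

We pursue two aims. One is to reprove, in a few pages and from first
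principles, the main theorem of Adams, Koteck\'y and M\"uller \cite{AKM16}
on the surface tension of non-convex gradient models. The other is to show
that much of the machinery that usually accompanies the renormalisation
group is not needed for this problem.

A gradient model describes an interface by heights $\varphi(x)\in\R$ over
the sites of a lattice, with energy $\sum_{x,i}W(\nabla_i\varphi(x))$. Its
surface tension $\sigma_\beta(u)$ is the free energy per site, at inverse
temperature $\beta$, of an interface with mean tilt $u\in\R^d$. We write
$W(s)=\frac12s^2+V(s)$ and do not assume that $W$ is convex.

For uniformly convex $W$, convexity of $\sigma_\beta$ is due to Funaki and
Spohn \cite{FS97}, and strict convexity to Deuschel, Giacomin and Ioffe
\cite{DGI00}. Cotar, Deuschel and M\"uller \cite{CDM09} treated a class of
non-convex potentials at high temperature. At intermediate temperatures
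phases can coexist \cite{BK07}; see \cite{BCS26} for recent results at zero
tilt. The regime of low temperature and small tilt was reached in
\cite{AKM16}, by the renormalisation group method of Brydges and Yau
\cite{BY90,Bry09}. Adams, Buchholz, Koteck\'y and M\"uller \cite{ABKM19}
extended the result to vector fields and a much larger class of potentials,
using a decomposition of Buchholz \cite{Buc18} to avoid the loss of
regularity met in \cite{AKM16}. These arguments give bounds uniform in the
volume and hence convergence along subsequences. Hilger \cite{Hil20}
obtained the full limit by adding an infinite-volume flow. For the related
dipole gas, analyticity of the pressure goes back to \cite{GK83,BY90}.

As for the second aim, the proofs in \cite{AKM16,ABKM19,Hil20} extract the
relevant terms into an exponential at every scale, absorb the quadratic
term into the covariance, and prove that the whole construction is smooth
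in that covariance. We do none of this. The covariance is fixed, and the
renormalisation map is the one-line formula \eqref{E:T}. The only new
estimate needed is a bound on the trajectories of quadratic perturbations,
which we read off from their explicit partition functions. Since complex
perturbations are then allowed, it is enough that the tuned parameters
\emph{exist}, and Brouwer's theorem provides them. The large field estimate
also becomes short, because we cut off the fluctuation field instead of
putting boundary terms into the weight.

Much of what remains is borrowed. Polymer functionals, Taylor seminorms,
integration by parts in the weight, the single block estimate and tuning by
a fixed point in a space of sequences are taken from \cite{Bry09,AKM16}.
Sending small polymers to single blocks is an idea of \cite{ABKM19}.
Finite range decompositions originate in \cite{BGM04}, and ours is a crude
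variant of Bauerschmidt's polynomial construction \cite{Bau13}. A marginal
coupling was controlled through an exactly solvable model in \cite{BGPS94},
for one-dimensional fermions. The passage from absence of zeros to Taylor
coefficients is standard \cite{Bar16}, and Appendix~\ref{A:gas} uses
Dobrushin's induction \cite{Dob96}. We prove all of these ingredients in
the form needed.

Section~\ref{S:results} states the results and Section~\ref{S:strategy}
outlines the argument. Section~\ref{S:steps} formulates the main steps and
deduces the theorems from them. The steps are proved in
Sections~\ref{S:norms}--\ref{S:tuning} and two appendices. We keep to the
setting of \cite{AKM16}, and do not recover the weaker growth condition,
the vector fields or the scaling limit of \cite{ABKM19}.

\section{Setting and Results}\label{S:results}

\subsection{Setup}
Fix integers $d\ge2$ and $L\ge2$, and let $\T_N=(\Z/L^N\Z)^d$. Put
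$\nabla_i\varphi(x)=\varphi(x+e_i)-\varphi(x)$, and
$\nabla^\alpha=\prod_i\nabla_i^{\alpha_i}$ for a multiindex $\alpha$. Let
$\nu$ be the Gaussian measure on fields $\varphi\colon\T_N\to\R$ of mean
zero with density proportional to $\exp(-\frac12\sum_x|\nabla\varphi(x)|^2)$.
Under $\nu$, the covariance of $\nabla\varphi$ is an orthogonal projection.

For $\zeta\ge2$ and $r_0\ge3$, let $\bE_{\zeta,r_0}$ be the Banach space of
$C^{r_0}$ functions $\Kc\colon\R^d\to\C$ with finite norm
\[
\|\Kc\|_{\zeta,r_0}=\sup_{z\in\R^d}\sum_{|\alpha|\le r_0}
\zeta^{|\alpha|}\,|\partial^\alpha\Kc(z)|\,e^{-|z|^2/\zeta^2}.
\]
This norm increases with $\zeta$ and with $r_0$. The partition function
\[
\Zc_N(\Kc)=\int\prod_{x\in\T_N}\bigl(1+\Kc(\nabla\varphi(x))\bigr)\,\nu(d\varphi)
\]
is a continuous polynomial on $\bE_{\zeta,r_0}$. The factors $1+\Kc$ need
not be positive.

\subsection{Main result}

\begin{theorem}[Strict convexity of the surface tension]\label{T:main}
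There are $\zeta_0,\rho_0,C>0$, depending only on $d$ and $L$, with the
following property. Let $r_0\ge3$, $\zeta\ge\zeta_0$ and $\delta>0$. Let
$u\mapsto\Kc_u$ be a $C^3$ map from the ball $B_\delta(0)\subset\R^d$ to the
real valued elements of $\bE_{\zeta,r_0}$ such that, for all $u$,
\[
\|\Kc_u\|_{\zeta,r_0}\le\rho\le\rho_0,\qquad
\sum_{1\le|\alpha|\le3}\|\partial_u^\alpha\Kc_u\|_{\zeta,r_0}\le M .
\]
Then $\Zc_N(\Kc_u)>0$, and the functions
$\varsigma_N(u)=-L^{-Nd}\log\Zc_N(\Kc_u)$ converge, together with three
derivatives and uniformly on $B_\delta(0)$, to a $C^3$ function
$\varsigma$. Moreover
\[
|\varsigma|\le C\rho,\qquad |D^j\varsigma|\le C(M+M^3)\quad(j=1,2,3),
\]
and the same bounds hold for every $\varsigma_N$.
\end{theorem}

This contains \cite[Theorem~2.1]{AKM16}, where $d\in\{2,3\}$, $r_0\ge9$, $L$
is large and odd, and $M$ and $\delta$ are restricted. We derive it from a
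stronger statement. Write $\bE=\bE_{\zeta_0,3}$, with norm $\|\cdot\|$.

\begin{theorem}[Analyticity]\label{T:an}
There are $\zeta_0,\rho_1>0$, depending only on $d$ and $L$, such that
$\Zc_N(\Kc)\ne0$ for all $N$ and all $\Kc\in\bE$ with $\|\Kc\|\le\rho_1$.
On the ball $\|\Kc\|\le\rho_1/2$, the holomorphic functions
$f_N=-L^{-Nd}\log\Zc_N$ with $f_N(0)=0$ satisfy
$|f_N(\Kc)|\le8\|\Kc\|/\rho_1$ and converge uniformly as $N\to\infty$.
\end{theorem}

\subsection{Application to potentials}
As in \cite{FS97,AKM16}, let
\[
\sigma_\beta(u)=-\lim_{N\to\infty}\frac1{\beta L^{Nd}}\log\int
\exp\Bigl\{-\beta\sum_{x,i}W(\nabla_i\varphi(x)-u_i)\Bigr\}\,d\varphi,
\]
where the integral is over fields of mean zero. Put
$U(s,t)=V(s-t)-V(-t)-V'(-t)s$ and $w(z,t)=\beta U(z/\sqrt\beta,t)$.
Rescaling $\varphi$ and using $\sum_x\nabla\varphi(x)=0$, we get
\begin{equation}\label{E:sigma}
\sigma_\beta(u)=\sum_iW(-u_i)+\frac{\varsigma(u)}\beta+\mathrm{const}(\beta),
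\qquad\text{where }\ \Kc_u(z)=e^{-\sum_iw(z_i,u_i)}-1 .
\end{equation}

\begin{cor}[{cf.\ \cite[Proposition~2.2]{AKM16}}]
Let $V\in C^7(\R)$ have bounded derivatives of orders $2$ to $7$, with
$V(0)=V'(0)=V''(0)=0$ and $V(s)\ge-s^2/(8\zeta_0^2)$. Then there are
$\beta_0,\delta>0$ such that $D^2\sigma_\beta\ge\frac12\mathrm{Id}$ on
$B_\delta(0)$ for all $\beta\ge\beta_0$.
\end{cor}

\begin{proof}
Let $|t|\le\delta$ and $\beta\ge1$. If $|s|\le|t|$, then $U=O(\delta s^2)$
by Taylor's formula. If $|s|\ge|t|$, then $V(s-t)\ge-s^2/(2\zeta_0^2)$ and
the other two terms of $U$ are $O(\delta s^2)$. So
$w\ge-3z^2/(4\zeta_0^2)$ for small $\delta$. Also
$\partial_z^i\partial_t^jw=O(1+z^2)$ for $i\le3$ and $j\le4$. The
corresponding derivatives of $\Kc_u$ are therefore bounded by a fixed
polynomial times $e^{3|z|^2/(4\zeta_0^2)}$. Hence $u\mapsto\Kc_u\in\bE$ is
$C^3$, with $M$ independent of $\beta$. As $\beta\to\infty$ and $t\to0$,
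$w$ and its first three $z$-derivatives tend to zero locally uniformly. So
$\|\Kc_u\|\le\rho_0$ for large $\beta$ and small $\delta$. Now apply
Theorem~\ref{T:main} to \eqref{E:sigma}.
\end{proof}

\section{The Strategy of the Proof}\label{S:strategy}

We split $\nabla\varphi$ into independent fields $\xi_1,\dots,\xi_n$ living
on geometrically growing scales, and integrate them one at a time. At each
stage the integrand is the partition function of a gas of polymers with
activities $K_k$. It suffices to keep every $K_k$ small, for then the last
integral is close to $1$ and cannot vanish.

The map $K_k\mapsto K_{k+1}$ contracts everything except finitely many
Taylor coefficients of the activity of a single block. These are a
constant, some linear terms, and a quadratic form. The constant and linear
terms can be adjusted for free: their sum over the torus does not depend on
a gradient field, so inserting them only multiplies $\Zc_N$ by a known
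number.

The quadratic form is marginal, and errors of second order might make it
drift over many scales. For the perturbation $e^{z\cdot qz}-1$, however,
all integrals can be computed, and the result shows that there is no drift.
This gives a family of small trajectories $G_k(q)$. For general $\Kc$ we
choose the free terms and $q$ so that $K_k-G_k(q)$ decays like $2^{-k}$.

\section{Detailed Setting of the Main Steps}\label{S:steps}

Three large parameters are chosen in this order: a power $R$ of $L$, a
field scale $h$, and a polymer weight $A$. Constants $c$ depend only on $d$,
constants $C_R$ only on $d$ and $R$, and constants $C$ and smallness
conditions only on $d,R,h,A$. \emph{Nothing depends on $N$ or on the scale
$k$.} Put
\[
\ell_k=R^k,\qquad \bar d=\lfloor d/2\rfloor,\qquad m=3d+1,\qquad
\zeta_0^2=2^{d+1}h^2 ,
\]
and take $R\ge4m$. Except in Section~\ref{S:proof} we assume $L^N\ge R^2$,
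and define $n\ge1$ by $R^{n+1}\le L^N<R^{n+2}$. Distances are taken in the
maximum norm.

\subsection{Finite range decomposition}
For a set $S$ of sites let
\[
J_k(S,\varphi)=\sum_{x\in S}\ \sum_{|\alpha|\le2d+1}
\ell_k^{2|\alpha|-2}|\nabla^\alpha\varphi(x)|^2 .
\]

\begin{prop}\label{P:FRD}
There are independent, centred, translation invariant Gaussian fields
$\varphi_1,\dots,\varphi_n$ on $\T_N$ such that, with
$\xi_k=\nabla\varphi_k$:
\begin{enumerate}
\item[(i)] $\xi_1+\dots+\xi_n$ has the law of $\nabla\varphi$ under $\nu$.
\item[(ii)] For $k<n$, the covariance of $\varphi_k$ is a polynomial in the
Laplacian, independent of $N$, of degree less than $m\ell_k$. In particular
it vanishes at distances $\ge m\ell_k$.
\item[(iii)] $\E|\xi_k(x)|^2\le C_R\ell_k^{-d}$, and
$\E e^{tJ_k(S,\varphi_k)}\le\exp(C_R\,t\,\ell_k^{-d}\,\#S)$ for
$0\le t\le1/C_R$.
\end{enumerate}
\end{prop}

\begin{proof}
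Write the Fourier multiplier of $-\Delta$ as
$\lambda(p)=\sum_i4\sin^2(p_i/2)=4d\sin^2\theta$, with
$\theta\in[0,\pi/2]$. The power of the Fej\'er kernel
\[
F_k=\Bigl(\frac{\sin\ell_k\theta}{\ell_k\sin\theta}\Bigr)^{2m}
\]
is a polynomial in $\lambda$ of degree $m(\ell_k-1)$, equal to $1$ at
$\lambda=0$. We have $0\le F_k\le F_{k-1}\le F_0=1$, because
$|\sin Rt|\le R|\sin t|$. Give $\varphi_k$ the covariance with multiplier
$\widehat C_k=(F_{k-1}-F_k)/\lambda$ for $k<n$, and take
$\widehat C_n=F_{n-1}/\lambda$ for $p\ne0$ and $\widehat C_n(0)=0$. Then (i)
and (ii) hold.

The quotient defining $F_k$ is an average of functions $\cos j\theta$ with
$|j|<\ell_k$, so $1-F_k\le c\ell_k^2\lambda$. Also
$F_{k-1}\le C_R(1+\ell_k^2\lambda)^{-m}$, and $1/\lambda\le C_R\ell_n^2$ for
$p\neq0$. Hence $\widehat C_k\le C_R\ell_k^2(1+\ell_k^2\lambda)^{-m}$ for all
$k\le n$, and
\[
\sum_{|\alpha|\le2d+1}\ell_k^{2|\alpha|-2}\lambda^{|\alpha|}\,\widehat C_k
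\le C_R(1+\ell_k^2\lambda)^{-d}.
\]
The right side is at most $C_R$, and its average over $p$ is at most
$C_R\ell_k^{-d}$. This gives the variance bound. It also shows that
$J_k(S,\varphi_k)=\sum_j\mu_jg_j^2$ with independent standard Gaussians
$g_j$, where $0\le\mu_j\le C_R$ and $\sum_j\mu_j\le C_R\ell_k^{-d}\#S$.
Finally, $\E e^{sg_j^2}=(1-2s)^{-1/2}\le e^{2s}$ for $0\le s\le\frac14$.
\end{proof}

\subsection{Polymers, activities, ideal Hamiltonians and norms}
For $1\le k\le n$, a \emph{$k$-block} is a translate of
$\{0,\dots,\ell_k-1\}^d$ by a vector in $\ell_k\Z^d$. There are
$N_k=L^{Nd}\ell_k^{-d}$ of them, at least $R$ along each axis. Two blocks
\emph{touch} if their distance is at most $1$, and this defines
connectedness. A \emph{$k$-polymer} $X$ is a set of $k$-blocks, identified
with their union; the scale $k$ is part of its data. We write $|X|$ for its
number of blocks, $X^+$ for the polymer of all blocks touching a block of
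$X$, and $X^*$ for the set of sites within distance $\ell_k/4$ of $X$. We
say that $X$ is \emph{attached} to a $(k+1)$-polymer $U$ if each block of
$X$ touches a $k$-block contained in $U$. In that case
$X^*\subset X^+\subset U^*$.

Our functionals depend on an arbitrary field $\eta\colon\T_N\to\R^d$, which
need not be a gradient. For a $k$-polymer $X$ and a complex $C^3$ function
$F$ of $\eta|_{X^*}$, put
\begin{gather*}
|\eta|_X^2=h^{-2}\sum_{x\in X^*}\sum_{|\alpha|\le2d}
\ell_k^{2|\alpha|}|\nabla^\alpha\eta(x)|^2,\\
|F|_{X,\eta}=\sum_{j=0}^3\frac1{j!}\sup_{|v_i|_X\le1}
|D^jF(\eta)(v_1,\dots,v_j)|,\qquad
\|F\|_X=\sup_\eta|F|_{X,\eta}\,e^{-|\eta|_X^2}.
\end{gather*}
The seminorm $|\cdot|_{X,\eta}$ is submultiplicative by the Leibniz rule. If
$X\subset U$ are on the same scale, or if $X$ is attached to $U$, then
$|\eta|_X\le|\eta|_U$ and hence $|F|_{U,\eta}\le|F|_{X,\eta}$.

An \emph{activity} $K$ on scale $k$ assigns such a function $K(Y)$ to each
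non-empty connected $k$-polymer $Y$. We require $K(Y,\eta)$ to be invariant
under simultaneous translations of $Y$ and $\eta$ by $\ell_k\Z^d$. Let
$\bM_k$ be the vector space of activities with finite norm
\[
\|K\|_k=\max_YA^{|Y|-1}\|K(Y)\|_Y .
\]
For a general polymer $X$, let $K(X)$ be the product of $K(Y)$ over the
components $Y$ of $X$, with $K(\emptyset)=1$. The sets $Y^*$ are disjoint,
so $|\eta|_X^2=\sum_Y|\eta|_Y^2$. Consequently
\begin{equation}\label{E:prod}
\Bigl\|\prod_YF_Y\Bigr\|_X\le\prod_Y\|F_Y\|_Y .
\end{equation}
The partition function of the polymer gas is
$\Xi(K,\eta)=\sum_XK(X,\eta)$, summed over all $k$-polymers.

Let $\bH$ be the finite-dimensional space of \emph{ideal Hamiltonians}
\[
H(x,\eta)=a+\sum_{|\alpha|\le\bar d}b_\alpha\cdot\nabla^\alpha\eta(x)
+\eta(x)\cdot q\,\eta(x),
\]
where $a\in\C$, $b_\alpha\in\C^d$, and $q$ is a complex symmetric matrix
with operator norm $\|q\|$. The norms
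\[
[H]_k=\ell_k^d|a|+h\sum_\alpha\ell_k^{d/2-|\alpha|}|b_\alpha|+h^2\|q\|
\]
satisfy $[H]_k\le[H]_{k+1}\le R^d[H]_k$. We regard $H$ as an element of
every $\bM_k$, with $H(B)=\sum_{x\in B}H(x,\cdot)$ on single blocks and
$H(Y)=0$ on larger connected polymers.

\subsection{Definition of the renormalisation transformation}
A subset of a polymer $X$ is \emph{dominating} if every block of $X$ touches
a block of the subset. For a $k$-polymer $X$ and a $(k+1)$-polymer $U$, let
$\chi(X,U)$ be the fraction of dominating subsets of minimal size for which
$U$ is the smallest $(k+1)$-polymer containing them. Then
$\sum_U\chi(X,U)=1$, and $\chi(X,U)\ne0$ implies that $X$ is attached to
$U$. Put $\bR_kF(\eta)=\E F(\eta+\xi_k)$. For $k<n$ define
\begin{equation}\label{E:T}
T_kK(U)=\sum_X\chi(X,U)\,\bR_kK(X).
\end{equation}
The expectations exist by Lemma~\ref{L:weight} below. The function
$T_kK(U)$ depends only on $\eta|_{U^*}$ and has the required translation
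invariance.

Formula \eqref{E:T} factorises over the components of $U$. Indeed, let
$U=U_1\cup U_2$, where $U_1$ and $U_2$ do not touch. A polymer $X$ attached
to $U$ is, in a unique way, a union of polymers $X_i$ attached to $U_i$,
and these do not touch either. So $K(X)=K(X_1)K(X_2)$ and
$\chi(X,U)=\chi(X_1,U_1)\chi(X_2,U_2)$. The sets $U_i^*\supset X_i^*$ are
more than $\ell_{k+1}/2\ge 2m\ell_k$ apart, so the restrictions of $\xi_k$
to them are independent. Summing \eqref{E:T} over all $U$ therefore gives
\begin{equation}\label{E:flow}
\Xi(T_kK,\eta)=\E\,\Xi(K,\eta+\xi_k).
\end{equation}

The iteration starts from an activity $I(H,\Kc)$ on scale $1$, defined for
$H\in\bH$ and $\Kc\in\bE$ by
\[
I(H,\Kc)(Y,\eta)=\prod_{B\in Y}\Bigl(e^{H(B,\eta)}
\prod_{x\in B}\bigl(1+\Kc(\eta(x))\bigr)-1\Bigr).
\]
Expanding the product over all blocks shows that
\begin{equation}\label{E:start}
\Xi(I(H,\Kc),\eta)=\prod_{x\in\T_N}e^{H(x,\eta)}\bigl(1+\Kc(\eta(x))\bigr).
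\end{equation}

\subsection{Key properties of the renormalisation transformation}

\begin{prop}\label{P:step}
There is $c_0=c_0(d)\ge1$ such that $\|H\|_k\le c_0[H]_k$ for all $H\in\bH$
and the following holds. Let $\tau\in(0,1)$, and let $R$, then $h$, then $A$
be sufficiently large. There is $\rho_*>0$ such that, for $k<n$, on the ball
$\|K\|_k\le\rho_*$ we have $T_k=\bB_k+S_k$, where:
\begin{enumerate}
\item[(i)] $\bB_k\colon\bM_k\to\bH$ is linear, with
$[\bB_kK]_k\le c_0\|K\|_k$ and $[\bB_kH-H]_k\le\tau[H]_k$ for $H\in\bH$. If
$K$ is even in $\eta$, then $\bB_kK$ has no linear terms.
\item[(ii)] $S_k(0)=0$ and $\|S_k(K)-S_k(K')\|_{k+1}\le\tau\|K-K'\|_k$.
\end{enumerate}
\end{prop}

We use this with one small value $\tau=\tau(d)$, specified in
Section~\ref{S:tuning}.

\begin{lemma}\label{L:start}
If $[H]_1$ and $\|\Kc\|$ are small, then $I(H,\Kc)\in\bM_1$ depends
continuously on $H$, and
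$\|I(H,\Kc)-H\|_1\le C([H]_1^2+\|\Kc\|)$.
\end{lemma}

\subsection{Fine tuning of the initial conditions}

\begin{prop}\label{P:tune}
Let $\eps>0$ be small and $\|\Kc\|\le\eps^2$. There is $H\in\bH$ without
quadratic term, with $[H]_1\le2\eps$, such that the trajectory
$K_1=I(H,\Kc)$, $K_{k+1}=T_kK_k$ satisfies $\|K_k\|_k\le3c_0\eps$ for all
$k\le n$.
\end{prop}

\subsection{Proofs of the theorems}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:an}]
\emph{Step 1. No zeros.} Fix a small $\eps$, let
$\|\Kc\|\le\rho_1\le\eps^2$, and take $H$ and $K_k$ from
Proposition~\ref{P:tune}. Let $a$ be the constant term of $H$, so that
$|a|\le1$. For every gradient field $\eta$ we have
$\sum_xH(x,\eta)=aL^{Nd}$. Let $\Zc_{N,k}$ be defined like $\Zc_N$, with
$\xi_1+\dots+\xi_{k-1}$ in place of $\nabla\varphi$. By \eqref{E:start} and
\eqref{E:flow},
\[
e^{aL^{Nd}}\Zc_{N,k}(\Kc)=\Xi(K_k,0)\quad(k\le n),\qquad
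e^{aL^{Nd}}\Zc_N(\Kc)=\E\,\Xi(K_n,\xi_n).
\]
There are fewer than $R^{2d}$ blocks on scale $n$. So \eqref{E:prod} and
Lemma~\ref{L:weight} give
\[
|\E\,\Xi(K_n,\xi_n)-1|\le\sum_{X\ne\emptyset}2^{|X|}\|K_n\|_n
\le3^{R^{2d}}\cdot3c_0\eps\le\tfrac12 .
\]
By Lemma~\ref{L:gas}, $\Xi(K_k,0)\ne0$ and $|\log\Xi(K_k,0)|\le N_k$. Thus
$\Zc_N$ and $\Zc_{N,k}$ have no zeros on the ball. Define $f_{N,k}$ from
$\Zc_{N,k}$ as $f_N$ is defined from $\Zc_N$. We have shown that
\begin{equation}\label{E:re}
|\operatorname{Re}f_N|\le2,\qquad
|\operatorname{Re}(f_N-f_{N,k})|\le2\ell_k^{-d}\quad(k\le n).
\end{equation}
For the finitely many $N$ with $L^N<R^2$, the absence of zeros and the first
bound hold by continuity of $\Zc_N$, after decreasing $\rho_1$.

\emph{Step 2. Bounds.} If $g(t)=\sum_{j\ge1}g_jt^j$ is holomorphic on the
unit disc and $|\operatorname{Re}g|\le b$, then $|g_j|\le2b$, because
$g_jr^j=\frac1\pi\int_0^{2\pi}\operatorname{Re}g(re^{i\theta})
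e^{-ij\theta}\,d\theta$ for $r<1$. Let $\|\Kc\|=\rho_1$. By \eqref{E:re},
the Taylor coefficients of $t\mapsto f_N(t\Kc)$ are at most $4$ in modulus,
so $|f_N(t\Kc)|\le8|t|$ for $|t|\le\frac12$. They differ from those of
$f_{N,k}(t\Kc)$ by at most $4\ell_k^{-d}$.

\emph{Step 3. Convergence.} Fix $k$ and $j$. The field
$\xi=\xi_1+\dots+\xi_{k-1}$ has a finite range of dependence $r$, and its
law on sets of bounded diameter does not depend on $N$ for large $N$.
Expand $\log\E\prod_x(1+t_x\Kc(\xi(x)))$ in the variables $t_x$. A monomial
whose sites split into two groups more than $r$ apart has coefficient zero,
since the expectation factorises when the other variables vanish. So only
monomials of diameter at most $jr$ occur up to order $j$. By translation
invariance, the first $j$ coefficients of $f_{N,k}(t\Kc)$ are independent
of $N$ once $N\ge N_0(j,k)$. For $N,N'\ge N_0(j,k)$ and $|t|\le\frac12$,
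Step 2 then gives
$|f_N(t\Kc)-f_{N'}(t\Kc)|\le8\ell_k^{-d}+8\cdot2^{-j}$. Since $j$ and $k$
are arbitrary, the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By monotonicity of the norms we may take $\zeta=\zeta_0$ and $r_0=3$. Put
$\rho_0=\rho_1/4$. For real $\Kc$ with $\|\Kc\|\le\rho_0$, the real function
$t\mapsto\Zc_N(t\Kc)$ has no zero on $[0,1]$, so $\Zc_N(\Kc)>0$ and
$\varsigma_N(u)=f_N(\Kc_u)$. By Theorem~\ref{T:an} and Cauchy's estimates,
the first three derivatives of $f_N$ are bounded uniformly in $N$ and
converge uniformly on $\|\Kc\|\le\rho_0$. The chain rule finishes the proof.
\end{proof}

\section{Properties of the Norms}\label{S:norms}

In this section and the next we write $\ell=\ell_k$.

\begin{lemma}\label{L:weight}
Let $h$ be large in terms of $R$, and let $X$ be a $k$-polymer. Then
$\E e^{2|\xi_k|_X^2}\le2^{|X|}$. If $k<n$ and $X$ is attached to $U$, then
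\begin{equation}\label{E:weight}
\|\bR_kF\|_U\le2^{|X|}\|F\|_X .
\end{equation}
\end{lemma}

\begin{proof}
We have $2|\nabla\varphi|_X^2\le ch^{-2}J_k(X^+,\varphi)$ and
$\#X^+\le3^d|X|\ell^d$. So the first claim follows from
Proposition~\ref{P:FRD}(iii). It also justifies differentiating $\bR_kF$
under the expectation, which gives
$|\bR_kF|_{U,\eta}\le\|F\|_X\,\E e^{|\eta+\xi_k|_X^2}$. Hence
\eqref{E:weight} follows in the same way from the deterministic inequality
\begin{equation}\label{E:det}
|\eta+\nabla\varphi|_X^2\le|\eta|_U^2+ch^{-2}J_k(X^+,\varphi).
\end{equation}

To prove \eqref{E:det}, let $\psi=\vartheta\varphi$, where
$\vartheta(x)=\max\{0,\min\{1,4-6\dist(x,X)/\ell\}\}$. Then
$\nabla\psi=\nabla\varphi$ on $X^*$, while $\psi$ and its translates by one
lattice step vanish outside $X^+$. Summation by parts gives
\begin{align*}
\sum_{X^*}|\eta+\nabla\varphi|^2&\le\sum_{X^+}|\eta+\nabla\psi|^2
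=\sum_{X^+}|\eta|^2-2\sum_{x,i}\psi(x+e_i)\nabla_i\eta_i(x)+\sum_{X^+}|\nabla\psi|^2\\
&\le\sum_{X^+}\Bigl(|\eta|^2+\ell^2\sum_i|\nabla_i\eta|^2\Bigr)+cJ_k(X^+,\varphi).
\end{align*}
For $|\alpha|\ge1$ use
$|\nabla^\alpha(\eta+\nabla\varphi)|^2\le
2|\nabla^\alpha\eta|^2+2|\nabla^\alpha\nabla\varphi|^2$. In total
$|\eta|^2$ has coefficient $1$, and $|\nabla^\alpha\eta|^2$ with
$|\alpha|\ge1$ has coefficient at most
$3\ell^{2|\alpha|}\le\ell_{k+1}^{2|\alpha|}$. Since $X^+\subset U^*$, this
proves \eqref{E:det}.
\end{proof}

Let $B$ be a $k$-block. Call a function $F$ of $\eta|_{B^*}$
\emph{irrelevant} if $F(0)=0$, if $DF(0)v=0$ whenever $v$ is a polynomial of
degree at most $\bar d$ on $B^*$, and if $D^2F(0)(v,w)=0$ whenever $v$ and
$w$ are constant on $B^*$.

\begin{lemma}\label{L:H}
For $H\in\bH$ we have $|H(B)|_{B,\eta}\le c[H]_k(1+|\eta|_B^2)$. For each
$C^3$ function $F$ of $\eta|_{B^*}$ there is a unique $H=\Pi_BF\in\bH$ such
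that $F-H(B)$ is irrelevant, and $[\Pi_BF]_k\le c|F|_{B,0}$.
\end{lemma}

\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality. For the second
claim, let $x_B$ be the lowest corner of $B$. The fields
$v_{\mu,i}(x)=h\ell^{-d/2-|\mu|}\binom{x-x_B}{\mu}e_i$ with
$|\mu|\le\bar d$, defined near $B^*$, form a basis of the polynomials in
question and satisfy $|v_{\mu,i}|_B\le c$. Since
$\nabla^\alpha\binom x\mu=\binom x{\mu-\alpha}$, irrelevance of $F-H(B)$
means that $\ell^da=F(0)$, $2h^2q_{ij}=D^2F(0)(v_{0,i},v_{0,j})$, and
\[
\sum_{\alpha\le\mu}\bigl(h\ell^{d/2-|\alpha|}b_{\alpha,i}\bigr)\,
\ell^{-d-|\mu-\alpha|}\sum_{x\in B}\binom{x-x_B}{\mu-\alpha}=DF(0)v_{\mu,i}.
\]
This is a triangular system for the numbers
$h\ell^{d/2-|\alpha|}b_{\alpha,i}$. Its diagonal entries equal $1$ and all
its entries lie in $[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:start}]
Fix a $1$-block $B$, write $|\cdot|$ for $|\cdot|_{B,\eta}$, and put
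$\omega=2^{-d-1}|\eta|_B^2$. For small $H$ and $H'$, Lemma~\ref{L:H} and
submultiplicativity give
\[
|e^{H(B)}-1-H(B)|\le c[H]_1^2e^{\omega},\qquad
|e^{H(B)}-e^{H'(B)}|\le c[H-H']_1e^{\omega}.
\]
For $x\in B$ we have $|v(x)|\le h|v|_B$, and
$\sum_{x\in B}|\eta(x)|^2/\zeta_0^2\le\omega$. Hence
$|\prod_{x\in B}(1+\Kc(\eta(x)))-1|\le C\|\Kc\|e^\omega$. Writing
$I=I(H,\Kc)$ and $t=C([H]_1+\|\Kc\|)$, we obtain
\[
|I(B)-H(B)|\le C([H]_1^2+\|\Kc\|)e^{2\omega},\qquad |I(B)|\le te^{2\omega}.
\]
Each site lies in at most $2^d$ of the sets $B^*$, so the sum of $2\omega$
over $B\in Y$ is at most $|\eta|_Y^2$. For $|Y|\ge2$ and $At\le1$ this gives
$A^{|Y|-1}\|I(Y)\|_Y\le A^{|Y|-1}t^{|Y|}\le At^2$. Continuity in $H$ follows
in the same way from the bound on $e^{H(B)}-e^{H'(B)}$.
\end{proof}

\section{Linearisation of the Renormalisation Map}\label{S:lin}

\subsection{Single blocks}

\begin{lemma}\label{L:block}
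Let $R$, then $h$, be large. Let $B$ be a $k$-block contained in a
$(k+1)$-block $B'$. Let $\|F\|_B\le1$ and $H=\Pi_B\bR_kF$. Then $[H]_k\le c$
and $\|\bR_kF-H(B)\|_{B'}\le cR^{-d-1/2}$.
\end{lemma}

\begin{proof}
Since $|\eta+\xi_k|_B^2\le2|\eta|_B^2+2|\xi_k|_B^2$, Lemma~\ref{L:weight}
gives $|\bR_kF|_{B,\eta}\le2e^{2|\eta|_B^2}$. By Lemma~\ref{L:H},
$[H]_k\le c$, and the irrelevant function $E=\bR_kF-H(B)$ satisfies
$|E|_{B,\eta}\le ce^{2|\eta|_B^2}$.

Let $|v|_{B'},|w|_{B'}\le1$. By Lemma~\ref{L:sob}, $|v|_B\le cR^{-d/2}$.
The same lemma gives a constant field $v_0$ and a polynomial $P$ of degree
at most $\bar d$ with $|v-v_0|_B\le cR^{-d/2-1}$ and
$|v-P|_B\le cR^{-d/2-\bar d-1}\le cR^{-d-1/2}$, and likewise for $w$. So
\begin{align*}
|DE(0)v|&=|DE(0)(v-P)|\le cR^{-d-1/2},\\
|D^2E(0)(v,w)|&=|D^2E(0)(v-v_0,w)+D^2E(0)(v_0,w-w_0)|\le cR^{-d-1}.
\end{align*}
For $t\in[0,1]$, the norm of $D^3E(t\eta)$ with respect to $|\cdot|_{B'}$ is
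at most $cR^{-3d/2}e^{2|\eta|_B^2}$. Moreover
$2|\eta|_B^2\le cR^{-d}|\eta|_{B'}^2\le\frac12|\eta|_{B'}^2$. Since
$E(0)=0$, Taylor's formula at $0$ for $E$, $DE$ and $D^2E$ gives
\[
|E|_{B',\eta}\le cR^{-d-1/2}(1+|\eta|_{B'})^3e^{|\eta|_{B'}^2/2}
\le cR^{-d-1/2}e^{|\eta|_{B'}^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:step}}
Put $\bB_kK=\Pi_B\bR_kK(B)$, which does not depend on $B$ by translation
invariance. Lemmas~\ref{L:H} and~\ref{L:block} provide the constant $c_0$.
If $K$ is even, so is $\bR_kK(B)$, and then $\bB_kK$ has no linear terms.
For $H\in\bH$ we have $\bB_kH=H+\E\,\xi_k(0)\cdot q\,\xi_k(0)$. Hence
$[\bB_kH-H]_k\le C_R\|q\|\le\tau[H]_k$ for large $h$. This proves (i).

For (ii), split the sum \eqref{E:T}, for connected $U$, into three parts.

\emph{Single blocks $X$.} This part is linear in $K$. It equals
$\sum_{B\subset B'}\bR_kK(B)$ if $U$ is a block $B'$, and it vanishes
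otherwise. There are $R^d$ terms, so by Lemma~\ref{L:block} it differs from
$\bB_kK$ by at most $cR^{-1/2}\|K\|_k$ in the norm of $\bM_{k+1}$.

\emph{Connected $X$ with $|X|\ge2$.} This part is also linear. Each colour
class of a two-coloured spanning tree of $X$ is dominating (an observation
of Ore \cite{Ore62}). So $\chi(X,U)\ne0$ implies $|X|\ge2|U|$. Polymers
attached to $U$ are subsets of a set of at most $(3R)^d|U|$ blocks, whence
\begin{equation}\label{E:count}
\sum_{X\text{ attached to }U}2^{|X|}\le D^{|U|},\qquad D=3^{(3R)^d}.
\end{equation}
Let $A\ge D$. By \eqref{E:weight}, the norm of this part is at most
\[
\max_UA^{|U|-1}D^{|U|}A^{1-2|U|}\|K\|_k\le(D/A)\|K\|_k .
\]

\emph{Polymers $X$ with $\kappa\ge2$ components.} Now $\chi(X,U)\ne0$
implies $|X|+\kappa\ge2|U|$. Let $\|K\|_k,\|K'\|_k\le\rho_*\le\frac12A^{-2}$.
Replace $K$ by $K'$ in one component at a time and use \eqref{E:prod}:
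\begin{align*}
A^{|U|-1}\|K(X)-K'(X)\|_X
&\le\kappa\rho_*^{\kappa-1}A^{|U|-1+\kappa-|X|}\|K-K'\|_k\\
&\le\kappa(A^2\rho_*)^{\kappa-1}A^{1-|U|}\|K-K'\|_k
\le2A^3\rho_*A^{-|U|}\|K-K'\|_k .
\end{align*}
By \eqref{E:weight} and \eqref{E:count}, this part has Lipschitz constant at
most $2A^3\rho_*$.

Thus $S_k=T_k-\bB_k$ has Lipschitz constant at most
$cR^{-1/2}+D/A+2A^3\rho_*$. Choose $R$, $A$ and $\rho_*$ in turn so that
each term is at most $\tau/3$.\qed

\section{Fine Tuning of the Initial Conditions}\label{S:tuning}

\subsection{The Gaussian trajectories}
Let $\Gamma_k$ be the covariance of $\xi_1+\dots+\xi_{k-1}$, so that
$0=\Gamma_1\le\dots\le\Gamma_{n+1}\le1$. For a complex symmetric $q$ with
$\|q\|\le\frac14$, put $\gamma=h^2\|q\|$ and
\[
a_k=-\tfrac12L^{-Nd}\Tr\log(1-2q\Gamma_k),\qquad
Q_k(x,\eta)=a_k-a_{n+1}+\eta(x)\cdot q\,\eta(x),
\]
where $\log$ is defined by its power series. Differentiating along the
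segment from $\Gamma_k$ to $\Gamma_{n+1}$ gives
\[
|a_k-a_{n+1}|\le2\|q\|L^{-Nd}\Tr(\Gamma_{n+1}-\Gamma_k)
=2\|q\|\sum_{j\ge k}\E|\xi_j(0)|^2\le C_R\|q\|\ell_k^{-d}.
\]
So $[Q_k]_k\le2\gamma$ for large $h$. Define $G_1(q)=I(Q_1,0)$ and
$G_{k+1}(q)=T_kG_k(q)$. These activities are even in $\eta$. We evaluate
them at a constant field $u\in\R^d$. Since $\sum_x\xi_j(x)=0$, formulas
\eqref{E:start} and \eqref{E:flow} and a Gaussian integration give the exact
identity
\begin{equation}\label{E:exact}
\Xi(G_k(q),u)=\exp\bigl\{N_k\,Q_k(B,u)\bigr\}\qquad\text{for a $k$-block $B$}.
\end{equation}

\begin{prop}\label{P:gauss}
Let $\tau$ be small in terms of $d$. For small $\gamma$ and all $k\le n$,
the activity $G_k(q)$ is continuous in $q$ and $\|G_k(q)\|_k\le4c_0\gamma$.
\end{prop}

\begin{proof}
We use induction on $k$, for all small $q$ at once. By
Lemma~\ref{L:start}, $G_1$ is continuous and
$\|G_1\|_1\le2c_0\gamma+C\gamma^2$. Suppose the claim holds for $k$. By
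Proposition~\ref{P:step}, $G_{k+1}=H+W$ is continuous in $q$, where
$H=\bB_kG_k$ has no linear terms and $\|W\|_{k+1}\le4c_0\tau\gamma$. The
same proposition gives the crude bound $\|G_{k+1}\|_{k+1}\le C\gamma$.

Let $B'$ be a $(k+1)$-block and let $\ell_{k+1}^d|u|^2\le h^2$. We apply
Lemma~\ref{L:gas} to $G_{k+1}$. By \eqref{E:exact}, the logarithm in that
lemma equals $N_{k+1}Q_{k+1}(B',u)$, since both are continuous in $q$ and
vanish at $q=0$. Also $\sum_YH(Y,u)=N_{k+1}H(B',u)$. Hence
\[
|Q_{k+1}(B',u)-H(B',u)|\le c\|W\|_{k+1}+c\|G_{k+1}\|_{k+1}^2
\le c\tau\gamma+C\gamma^2 .
\]
The difference on the left has the form $\ell_{k+1}^d(a'+u\cdot q'u)$.
Taking $u=0$, and then all $u$ with $\ell_{k+1}^d|u|^2=h^2$, we get
$[Q_{k+1}-H]_{k+1}\le c\tau\gamma+C\gamma^2$. Therefore
\[
\|G_{k+1}\|_{k+1}\le c_0(2\gamma+c\tau\gamma+C\gamma^2)+4c_0\tau\gamma
\le4c_0\gamma ,
\]
provided that $\tau$ is small in terms of $d$ and that $\gamma$ is small.
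\end{proof}

We now fix $\tau\le1/(16c_0^2)$ so that Proposition~\ref{P:gauss} holds.

\subsection{Proof of Proposition~\ref{P:tune}}
We look for a trajectory of the form $K_k=G_k(q)+H_k+W_k$. Let
$\mathcal D$ be the set of sequences $(H_1,\dots,H_n)$ in $\bH$ with
$[H_k]_k\le2^{-k}\eps$ and $H_n=0$. It is convex, compact and
finite-dimensional.

Given a point of $\mathcal D$, let $-q$ be the quadratic coefficient of
$H_1$, so that $\gamma\le\eps/2$. Then $H=Q_1+H_1$ has no quadratic term and
$[H]_1\le2\eps$. With $G_k=G_k(q)$, define
\[
W_1=I(H,\Kc)-G_1-H_1,\qquad W_{k+1}=S_k(G_k+H_k+W_k)-S_k(G_k).
\]
We claim that $\|W_k\|_k\le2^{-k}\eps/(4c_0)$. For $k=1$,
Lemma~\ref{L:start} applied to $I(H,\Kc)$ and to $G_1=I(Q_1,0)$ gives
$\|W_1\|_1\le C\eps^2$, which suffices for small $\eps$. If the claim holds
for $k$, then $\|H_k+W_k\|_k\le2c_02^{-k}\eps$. With
Proposition~\ref{P:gauss} this gives
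\begin{equation}\label{E:small}
\|G_k+H_k+W_k\|_k\le3c_0\eps\le\rho_* .
\end{equation}
So Proposition~\ref{P:step}(ii) applies, and
$\|W_{k+1}\|_{k+1}\le2\tau c_02^{-k}\eps\le2^{-k-1}\eps/(4c_0)$.

Now put $\overline H_n=0$ and, for $k<n$,
\[
\overline H_k=H_{k+1}-(\bB_kH_k-H_k)-\bB_kW_k .
\]
By Proposition~\ref{P:step}(i),
$[\overline H_k]_k\le(\frac12+\tau+\frac14)2^{-k}\eps\le2^{-k}\eps$. Thus
$(H_k)\mapsto(\overline H_k)$ is a continuous map of $\mathcal D$ into
itself, and it has a fixed point by Brouwer's theorem. At the fixed point
$H_{k+1}=\bB_k(H_k+W_k)$, and therefore
\[
T_k(G_k+H_k+W_k)=T_kG_k+\bB_k(H_k+W_k)+W_{k+1}=G_{k+1}+H_{k+1}+W_{k+1}.
\]
Since $G_1+H_1+W_1=I(H,\Kc)$, we have $K_k=G_k+H_k+W_k$ for all $k\le n$.
The required bound is \eqref{E:small}.\qed

\appendix

\section{Discrete Sobolev Estimates}

\begin{lemma}\label{L:sob}
Let $B$ be a $k$-block contained in a $(k+1)$-block $B'$, and let
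$-1\le j\le\bar d$. For every field $v$ there is a polynomial $P$ of degree
at most $j$, with $P=0$ if $j=-1$, such that
$|v-P|_B\le cR^{-d/2-j-1}|v|_{B'}$.
\end{lemma}

\begin{proof}
Let $|v|_{B'}\le1$, $\ell=\ell_k$ and $\ell'=R\ell$. On an interval $I$ of
integers, $\max_I|f|\le(\#I)^{-1}\sum_I|f|+\sum_I|\nabla f|$. Apply this in
each coordinate of the cube $(B')^*$ and use the Cauchy--Schwarz
inequality. The result is
\begin{equation}\label{E:sup}
\max_{(B')^*}|\nabla^\alpha v|\le ch(\ell')^{-d/2-|\alpha|}
\qquad(|\alpha|\le d).
\end{equation}
Let $x_0$ be the lowest corner of the cube $B^*$, and put
$P(x)=\sum_{|\mu|\le j}\binom{x-x_0}\mu\nabla^\mu v(x_0)$. Then
$\nabla^\alpha(v-P)(x_0)=0$ for $|\alpha|\le j$, and $\nabla^\alpha P=0$ for
$|\alpha|>j$. We start from \eqref{E:sup} with $|\alpha|=j+1\le d$ and sum
along lattice paths from $x_0$, obtaining
\[
\max_{B^*}|\nabla^\alpha(v-P)|\le ch\,\ell^{j+1-|\alpha|}(\ell')^{-d/2-j-1}
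\qquad(|\alpha|\le j).
\]
These $\alpha$ contribute at most $cR^{-d-2j-2}$ to $|v-P|_B^2$. By
\eqref{E:sup}, so do those with $j<|\alpha|\le d$. Those with $|\alpha|>d$
contribute at most $R^{-2d-2}\le R^{-d-2j-2}$, directly from the definition
of the norms.
\end{proof}

\section{The Polymer Gas at a Constant Field}\label{A:gas}

\begin{lemma}\label{L:gas}
Let $A$ be large in terms of $d$. Let $K\in\bM_k$, and let $u$ be a constant
field with $\ell_k^d|u|^2\le h^2$. Then $\sum_Y|K(Y,u)|\le cN_k\|K\|_k$,
where the sum is over connected polymers. If $\|K\|_k$ is small, then
$\Xi(K,u)\ne0$, and the logarithm that is continuous in $K$ and vanishes at
$K=0$ satisfies
\[
\Bigl|\log\Xi(K,u)-\sum_YK(Y,u)\Bigr|\le cN_k\|K\|_k^2 .
\]
\end{lemma}

\begin{proof}
We have $|u|_Y^2\le2^d|Y|$, so $|K(Y,u)|\le\|K\|_kA^{1-|Y|}e^{2^d|Y|}$. At
most $3^{2dj}$ connected polymers of $j$ blocks contain a given block, as
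one sees by walking around a spanning tree. Hence
\[
t:=\max_B\sum_{Y\ni B}2^{3^d|Y|}|K(Y,u)|\le c\|K\|_k ,
\]
which gives the first claim.

Suppose that $t\le\frac12$. For a set $S$ of blocks, let
$\Xi_S=\sum_{X\subset S}K(X,u)$. We show by induction on $|S|$ that
$\Xi_S\ne0$ and $|\Xi_S/\Xi_{S\setminus B}-1|\le t$ for $B\in S$. Sorting by
the component $Y$ that contains $B$, we have
\[
\Xi_S=\Xi_{S\setminus B}+\sum_{Y:\,B\in Y\subset S}K(Y,u)\,\Xi_{S\setminus Y^+}.
\]
The set $S\setminus Y^+$ arises from $S\setminus B$ by removing at most
$3^d|Y|$ blocks. By the induction hypothesis,
$|\Xi_{S\setminus Y^+}|\le2^{3^d|Y|}|\Xi_{S\setminus B}|$, and the claim
follows. Adding the blocks one at a time, we get $|\log\Xi(K,u)|\le N_k$.

Finally let $0<t\le\frac14$. The function $z\mapsto\log\Xi(zK,u)$ is
holomorphic and bounded by $N_k$ for $|z|\le1/(2t)$. It vanishes at $0$ and
has derivative $\sum_YK(Y,u)$ there. By Cauchy's estimates, its remaining
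Taylor terms at $z=1$ sum to at most $N_k\sum_{j\ge2}(2t)^j\le8t^2N_k$ in
modulus.
\end{proof}

\begin{thebibliography}{ABKM19}

\bibitem[ABKM19]{ABKM19} S.~Adams, S.~Buchholz, R.~Koteck\'y and
S.~M\"uller, \emph{Cauchy--Born rule from microscopic models with non-convex
potentials}, arXiv:1910.13564.

\bibitem[AKM16]{AKM16} S.~Adams, R.~Koteck\'y and S.~M\"uller, \emph{Strict
convexity of the surface tension for non-convex potentials},
arXiv:1606.09541.

\bibitem[Bar16]{Bar16} A.~Barvinok, \emph{Combinatorics and Complexity of
Partition Functions}, Springer (2016).

\bibitem[Bau13]{Bau13} R.~Bauerschmidt, \emph{A simple method for finite
range decomposition of quadratic forms and Gaussian fields}, Probab. Theory
Related Fields \textbf{157}, 817--845 (2013).

\bibitem[BGPS94]{BGPS94} G.~Benfatto, G.~Gallavotti, A.~Procacci and
B.~Scoppola, \emph{Beta function and Schwinger functions for a many fermions
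system in one dimension}, Commun. Math. Phys. \textbf{160}, 93--171 (1994).

\bibitem[BK07]{BK07} M.~Biskup and R.~Koteck\'y, \emph{Phase coexistence of
gradient Gibbs states}, Probab. Theory Related Fields \textbf{139}, 1--39
(2007).

\bibitem[Bry09]{Bry09} D.\,C.~Brydges, \emph{Lectures on the renormalisation
group}, in: Statistical Mechanics, IAS/Park City Math. Ser. \textbf{16},
Amer. Math. Soc. (2009).

\bibitem[BGM04]{BGM04} D.\,C.~Brydges, G.~Guadagni and P.\,K.~Mitter,
\emph{Finite range decomposition of Gaussian processes}, J. Stat. Phys.
\textbf{115}, 415--449 (2004).

\bibitem[BY90]{BY90} D.\,C.~Brydges and H.-T.~Yau, \emph{Grad $\phi$
perturbations of massless Gaussian fields}, Commun. Math. Phys.
\textbf{129}, 351--392 (1990).

\bibitem[Buc18]{Buc18} S.~Buchholz, \emph{Finite range decomposition for
Gaussian measures with improved regularity}, J. Funct. Anal. \textbf{275}
(2018), arXiv:1603.06685.

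\bibitem[BCS26]{BCS26} S.~Buchholz, C.~Cotar and F.~Schweiger,
\emph{Gradient Gibbs measures with non-convex potentials and the
universality class of the Gaussian Free Field}, arXiv:2608.14526.

\bibitem[CDM09]{CDM09} C.~Cotar, J.-D.~Deuschel and S.~M\"uller,
\emph{Strict convexity of the free energy for a class of non-convex gradient
models}, Commun. Math. Phys. \textbf{286}, 359--376 (2009).

\bibitem[DGI00]{DGI00} J.-D.~Deuschel, G.~Giacomin and D.~Ioffe, \emph{Large
deviations and concentration properties for $\nabla\varphi$ interface
models}, Probab. Theory Related Fields \textbf{117}, 49--111 (2000).

\bibitem[Dob96]{Dob96} R.\,L.~Dobrushin, \emph{Estimates of semi-invariants
for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser.~2
\textbf{177}, 59--81 (1996).

\bibitem[FS97]{FS97} T.~Funaki and H.~Spohn, \emph{Motion by mean curvature
from the Ginzburg--Landau $\nabla\phi$ interface model}, Commun. Math. Phys.
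\textbf{185}, 1--36 (1997).

\bibitem[GK83]{GK83} K.~Gaw\c{e}dzki and A.~Kupiainen, \emph{Block spin
renormalization group for dipole gas and $(\nabla\phi)^4$}, Ann. Phys.
\textbf{147}, 198--243 (1983).

\bibitem[Hil20]{Hil20} S.~Hilger, \emph{Scaling limit and strict convexity
of free energy for gradient models with non-convex potential},
arXiv:2005.12973.

\bibitem[Ore62]{Ore62} O.~Ore, \emph{Theory of Graphs}, Amer. Math. Soc.
(1962).

\end{thebibliography}

\end{document}
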